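# The Herding Transition of the Savings–Expectations Solomon Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erez, Hohnisch and Solomon coupled a ring of ten-valued saving ratios to a ring of binary expectations through a random permutation. Their simulations showed a herding transition near $T=2.79$ and suggested that the order parameter vanishes like $1/\log(T_c-T)$. We prove that their model has exactly one herding temperature, that $2.779<T_c<2.807$, and that the order in both layers vanishes like $(T_c-T)^{1/2}$. The logarithmic law is therefore false. The main tool is a new correlation inequality: spins with $Q$ equally spaced values and weights $e^{-\lambda x^2}$ satisfy the GHS inequality on every graph in an explicit range of $\lambda$, and the asymptotic threshold is $\lambda=2\pi/Q$. In that range the onset of herding is given by an exact criterion for every $Q$. Outside it, the transition can be of first order.

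## 1 Introduction

An economic agent belongs to several social networks, and each of them may transmit a different variable. Erez, Hohnisch and Solomon [1] modeled this by a Solomon network with two layers: a Blume–Capel chain of saving ratios and an Ising chain of expectations. Neither chain orders by itself, but their simulations of the coupled system showed a transition at $T_c\approx2.79$. They fitted the order parameter by $M\propto1/\log(T_c-T)$ and attributed this unusual law to the different nature of the two layers.

Related work mostly concerns binary variables. Ising variants of the network were simulated in [2,3], and small-world and multiplex Ising models were studied analytically in [4,5]. For the Ising model on tree-like random graphs, the free energy and the critical exponents are known rigorously [6,7]. The free energy of other ferromagnets can be obtained by combining Ruozzi's inequality [8] with a first moment, as in [9,10]. We use that method and claim no novelty for it.

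A formula for the free energy does not decide the order of the transition. For Ising spins one uses the Griffiths–Hurst–Sherman (GHS) inequality, together with the monotonicity of correlations in temperature. Neither is automatic here. Ellis, Monroe and Newman [11] proved GHS for a class of continuous spins and for three-valued spins with weight at most $2/3$ at zero, and Griffiths' representation [12] covers equally weighted values. For recent results on three-valued spins see [13]. We know of no result covering the ten-valued spins of [1] near $T_c$. Monotonicity does not follow from Griffiths' inequalities, because cooling both strengthens the couplings and narrows the single-site distribution. We establish both properties.

Section 2 defines the model and Section 3 states the results. Section 4 contains the proofs, and Section 5 discusses what remains open.

## 2 The model

Agent $i\in\mathbb Z_N$ has a saving ratio $X_i\in\{1,\dots,Q\}$ and an expectation $S_{r(i)}=\pm1$, where $r$ is a uniformly random permutation. The Gibbs weight is $e^{-\beta H}$, with $\beta=1/T$ and
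$$H=J_x\sum_i(X_i-X_{i+1})^2+J_s\sum_j(S_j-S_{j+1})^2+J_c\sum_i\big(X_i-C(S_{r(i)})\big)^2 .$$
The couplings are positive, and we take $C(\mp1)=\frac{Q+1}2\pm c$ with $c>0$. The *reference parameters* are those simulated in [1]:
$$Q=10,\qquad J_x=J_s=J_c=\tfrac13,\qquad c=\tfrac52 .$$

Put $s_i=-S_{r(i)}$ and $x_i=X_i-\frac{Q+1}2$. Then $x_i$ lies in $\mathcal X=\{-\frac{Q-1}2,\dots,\frac{Q-1}2\}$. We write
$$a=\beta J_x,\quad b=\beta J_c,\quad A=e^{4\beta J_s},\quad \lambda=2a+b,\quad\kappa=2bc .$$
Expanding the squares gives a ferromagnet in which $x_i$ has single-site weight $e^{-\lambda x_i^2}$. For the reference parameters, $\lambda=1/T$.

The order parameters are $M=N^{-1}\sum s_i$ and $\bar x=N^{-1}\sum x_i$. Probabilities refer to both $r$ and the Gibbs measure. The system *herds* if $\Pr(|M|\ge\delta)\to1$ as $N\to\infty$, for some $\delta>0$.

The partition function is $Z_r=\sum_sW_X(s)W_S(s\circ r^{-1})$, where
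$$W_X(s)=\sum_{x}e^{-a\sum(x_i-x_{i+1})^2-b\sum(x_i-cs_i)^2},\qquad W_S(s)=A^{-\#\{j:\,s_j\ne s_{j+1}\}} .$$
For $\ell\in\{X,S\}$, the sum $\sum_sW_\ell(s)e^{h\sum s_i}$ is the trace of the $N$-th power of a positive definite matrix with positive entries, of size $Q$ or $2$. Let $e^{p_\ell(h)}$ be its largest eigenvalue. The function $p_\ell$ is even, and analytic in $h$ and the parameters. The FKG inequality gives $p_\ell''\ge1-p_\ell'^2>0$.

Let $\sigma_\ell(m)=\inf_h[p_\ell(h)-hm]$, attained at $h=h_\ell(m)$ when $|m|<1$. Let $\eta(m)$ be the entropy of a $\pm1$ variable with mean $m$. Define
$$\Phi=\sigma_X+\sigma_S-\eta,\qquad \chi_\ell=p_\ell''(0)-1=\sum_{j\ne0}\langle s_0s_j\rangle_\ell,\qquad \Delta=\chi_S\chi_X .$$
Here $\chi_S=A-1$, and $\chi_X>0$ by Griffiths' inequalities. Differentiation gives
$$\Phi'(m)=\operatorname{artanh}m-h_X(m)-h_S(m),\qquad \Phi''(0)=\frac{\Delta-1}{(1+\chi_X)(1+\chi_S)} .\tag{1}$$

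## 3 Properties of the Model

**Theorem 1.** *For the reference parameters, the equation $\Delta=1$ has a unique solution $T_c$ in $[9/5,\infty)$, and $2.779<T_c<2.807$.*

1. *For $T\ge T_c$, both $M$ and $\bar x$ tend to $0$ in probability.*
2. *For every $T<T_c$ the system herds, and $|\bar x|$ also stays away from $0$.*
3. *For $5/2\le T<T_c$, $|M|$ and $|\bar x|$ converge in probability to constants. As $T\uparrow T_c$, each constant is asymptotic to a positive multiple of $(T_c-T)^{1/2}$.*

The simulated temperature of [1] is thus confirmed, while the proposed critical law is not.

The next result holds on any graph. We say that *GHS holds for $(Q,\lambda)$* if all third joint cumulants of the spins are nonpositive in every finite system of the following kind. The pair couplings and external fields are nonnegative. Each spin either is an Ising spin or takes values in $\mathcal X$ with weights $e^{-\lambda x^2}$. Put $L=\max\{3,\lceil(Q+2)/4\rceil\}$.

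**Theorem 2.**

1. *GHS holds if $\lambda\le6/(5L)$. For $Q=10$ this is $\lambda\le2/5$.*
2. *For fixed $\gamma<2\pi$ and all large $Q$, GHS holds if $\lambda\le\gamma/Q$.*
3. *For fixed $\gamma>2\pi$ and all large $Q$, GHS fails at $\lambda=\gamma/Q$, already for one spin.*

For general parameters we obtain the following.

**Theorem 3.**

1. *If $\lambda\le6/(5L)$, the system herds exactly when $\Delta>1$. Then $|M|$ converges to a constant $m$, and $m^2/(\Delta-1)$ has a positive limit as the parameters approach a point with $\Delta=1$.*
2. *For any parameters, if a limiting value $m(T)$ of $M$ tends to $0$ as $T\to T_0>0$, then $m(T)=O(|T-T_0|^{1/k})$ for some integer $k$. So the logarithmic law never occurs.*
3. *For every odd $Q\ge3$ there are parameters for which the system herds although $\Delta<1$, and herding sets in by a jump as $J_s$ increases.*

## 4 Analytical Study of the Model

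### 4.1 Reduction to one variable

**Lemma 1.** *The function $\Phi$ has finitely many maximizers, all in $(-1,1)$, and $M$ concentrates on them. When $M$ is near a maximizer $m$, the empirical distribution of the $x_i$ approaches the one-site law of the $X$-layer in the field $h_X(m)$.*

*Proof.* The functions $\operatorname{artanh}p_\ell'(h)-h$ are bounded, because the conditional field on a spin is bounded. By (1), $\Phi'(m)\to-\infty$ as $m\to1$. Since $\Phi$ is even and analytic on $(-1,1)$, the first claim follows. Let $\Phi^*$ be the maximum.

A function $W$ is log-supermodular if $W(s\vee s')W(s\wedge s')\ge W(s)W(s')$. This holds for $W_S$. It also holds for $W_X$, which is a marginal of a log-supermodular function [14].

We use Ruozzi's theorem [8] for two factors. It says that if $W_1,W_2$ are log-supermodular, and the probability measures $\nu_1,\nu_2$ have the same one-site means $m_i$, then
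$$\log\sum_sW_1W_2\ \ge\ \sum_{\ell=1,2}\big(\mathbb E_{\nu_\ell}\log W_\ell+\operatorname{Ent}\nu_\ell\big)-\sum_i\eta(m_i).$$
Take for $\nu_\ell$ the Gibbs measure of each layer, in a field tuned so that every $m_i$ equals $m$. A trace is at least its largest eigenvalue, so the $\ell$-th bracket is at least $N\sigma_\ell(m)$. Hence $Z_r\ge e^{N\Phi^*}$ for every $r$.

For fixed $s$ with $M=m$, the configuration $s\circ r^{-1}$ is uniform on a set of size at least $e^{N\eta(m)}/(N+1)$. The part of $Z_r$ with $M=m$ therefore has mean at most $2Q(N+1)e^{N\Phi(m)}$. Thus
$$\Pr(M=m)\le2Q(N+1)\,e^{-N(\Phi^*-\Phi(m))},$$
which proves concentration.

Now fix a maximizer $m$ and $h=h_X(m)$. The same computation bounds the probability that $|M-m|\le\delta$ and an event $\mathcal B$ about $x$ both occur. The bound is $O(N^2)\,e^{o_\delta(1)N}\Pr_{X,h}(\mathcal B)$. A fixed deviation of the empirical distribution has exponentially small probability for this finite-state chain, which proves the last claim. ∎

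By Griffiths' inequalities, $\langle x_0\rangle_{X,h}$ is positive for $h>0$ and has positive derivative at $h=0$. Statements about $M$ therefore carry over to $\bar x$.

### 4.2 The GHS inequality

For $\omega>0$ and $\zeta=\xi/\sqrt{2\omega}$,
$$\Big|\int t^ke^{-\omega t^2+i\xi t}dt\Big|=\sqrt{\pi/\omega}\,(2\omega)^{-k/2}\,|He_k(\zeta)|\,e^{-\zeta^2/2},\tag{2}$$
where $He_k$ is the monic Hermite polynomial. We need two bounds:
$$|He_k(\zeta)|\le\sqrt{k!}\,e^{\zeta^2/4},\qquad\qquad |He_k(\zeta)|\le|\zeta|^k\quad(k\text{ odd},\ k\le\zeta^2).\tag{3}$$
The first is due to Indritz [15]. For the second, let $k\ge3$ and write $He_k(\zeta)=\zeta\prod(\zeta^2-z_j^2)$. The leading coefficients show that $z_j^2$ has average $k$ and $z_j^4$ has average $k(2k-3)$. So $(\zeta^2-z_j^2)^2$ has average at most $\zeta^4$, and the arithmetic–geometric mean inequality applies.

*Proof of Theorem 2.* **Step 1: reduction to one site.** Following [11], take four copies of the system and set at each site
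$$y=\tfrac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\-1&1&1&-1\end{pmatrix}(x^1,x^2,x^3,x^4)^{\mathsf T}.$$
The matrix is orthogonal, so the interaction remains ferromagnetic in $y$. The third cumulant at sites $i,j,l$ equals $-2\langle y_{2,i}\,y_{3,j}\,y_{4,l}\rangle$. After expanding the interaction, it suffices to show that all single-site moments of $\prod_\alpha y_\alpha^{k_\alpha}$ are nonnegative.

The single-site measure is invariant under an even number of sign changes of $y$. So only the case where all $k_\alpha$ are odd needs proof. For Ising spins $y_1y_2y_3y_4\ge0$, which settles it.

For the other spins, the property at one $\lambda$ implies it at every smaller $\lambda'$, by expanding $e^{(\lambda-\lambda')|y|^2}$. We therefore take $\lambda=6/(5L)$ in part 1 and $\lambda=\gamma/Q$ in part 2.

**Step 2: an alternating sum.** Let $f_k(t)=t^ke^{-\lambda t^2}$, whose maximum is at $\mu_k=\sqrt{k/2\lambda}$. Let $f(y)=\prod f_{k_\alpha}(y_\alpha)$. For $y$ with positive coordinates, put $n=\sum y_\alpha$. We count as a *plus point* each such $y$ that comes from $\mathcal X^4$, and as a *minus point* each $y$ for which $(y_1,y_2,y_3,-y_4)$ does. The moment is a positive multiple of $\sum_{\rm plus}f-\sum_{\rm minus}f$.

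For a plus point the spins are, up to sign, $n/2-y_\alpha$. For a minus point they are $n/2$ and $n/2-y_\alpha-y_{\alpha'}$ with $2\le\alpha<\alpha'\le4$. Consequently:

- The minus points have all coordinates integer or all half-odd, with $n\le Q-1$ and $n\equiv Q-1\pmod2$.
- The plus points include the integer points with $n\le Q+1$ and $n\equiv Q-1$.
- The plus points also include the half-odd points with $n\le Q$ and $n\equiv Q$.

Let $Y_n$ and $Y_n^\circ$ be the sums of $f$ over the positive half-odd and integer points with coordinate sum $n$. It suffices to prove
$$Y^\circ_{Q+1}+\sum_{n\le Q}(-1)^{Q-n}Y_n\ge0.\tag{4}$$

Suppose first that $\sum\mu_{k_\alpha}\ge Q+1$. Take a half-odd point $y$ with sum $n-1<Q$, and let $t_\alpha=y_\alpha+\frac12$. By convexity of $1/t$,
$$f(y+e_\alpha)/f(y)\ge\exp\big(2\lambda(\mu_{k_\alpha}^2/t_\alpha-t_\alpha)\big).$$
Since $\sum t_\alpha\le Q+1$, the Cauchy–Schwarz inequality shows that the product of these four ratios is at least $1$. Hence $\sum_\alpha f(y+e_\alpha)\ge4f(y)$. Summing over $y$ gives $Y_n\ge Y_{n-1}$ for $n\le Q$, and (4) follows.

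Now suppose that $\sum\mu_{k_\alpha}<Q+1$. The sequence $Y_n$ is a convolution of log-concave sequences, so it is unimodal. Its full alternating sum is $\pm\prod F_{k_\alpha}$, where
$$F_k=\sum_{j\ge0}(-1)^jf_k(j+\tfrac12).$$
If $Y_n$ is nondecreasing up to $Q$, then (4) holds. Otherwise $Y_{Q+1}-Y_{Q+2}+\cdots\ge0$, and the alternating sum in (4) is at least $-\prod|F_{k_\alpha}|$. It remains to show that $Y^\circ_{Q+1}\ge\prod|F_{k_\alpha}|$.

Put $l_k=\lceil\mu_k-\frac34\rceil\ge1$. Then $\sum l_{k_\alpha}\le Q+1\le4L$. So there are integers $n_\alpha$ with sum $Q+1$ and $l_{k_\alpha}\le n_\alpha\le\max(l_{k_\alpha},L)$. This single point of $Y^\circ_{Q+1}$ suffices if $|F_{k_\alpha}|\le f_{k_\alpha}(n_\alpha)$ for each $\alpha$. As $f_k$ is unimodal, we need only
$$\text{(a)}\ \ |F_k|\le f_k(l_k),\qquad\qquad\text{(b)}\ \ |F_k|\le f_k(L)\ \text{ when }\mu_k<L .$$

**Step 3: Fourier estimates.** For odd $k$, Poisson summation gives $|F_k|\le\sum_{j=1,3,5,\dots}|\hat f_k(\pi j)|$. Apply (2), (3) and $k!\le e\sqrt k\,(k/e)^k$. For $\lambda\le2/5$ the terms with $j\ge3$ add less than one percent to either bound, so
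$$|F_k|\le1.01\sqrt{\pi e/\lambda}\;k^{1/4}e^{-\pi^2/8\lambda}f_k(\mu_k),\tag{5}$$
$$|F_k|\le1.01\sqrt{\pi/\lambda}\;f_k(\pi/2\lambda)\qquad\text{if }k\le\pi^2/2\lambda.\tag{6}$$
Integrating $(\log f_k)'=2\lambda(\mu_k^2-t^2)/t$ gives
$$f_k(l_k)\ge e^{-1.41\lambda}f_k(\mu_k),\qquad f_k(t)\ge e^{-2\lambda(t-\mu_k)^2}f_k(\mu_k)\quad(t\ge\mu_k).\tag{7}$$

Take $\lambda=6/(5L)$. The coefficient of $f_k(\mu_k)$ in (5) is at most $2.7\sqrt L\,k^{1/4}e^{-1.028L}$.

If $L=3$, then $\mu_k<11-3\mu_1$, so $k\le45$ and the coefficient is below $0.56$. If $L\ge4$, then $k<38.4L$ and it is below $0.32$. Since $e^{-1.41\lambda}>0.568$, (a) holds.

For (b), put $w=\pi/(2\lambda L)=5\pi/12$. If $k\le\lambda L^2$, then (6) gives
$$\frac{|F_k|}{f_k(L)}\le1.01\sqrt{\pi/\lambda}\;w^ke^{-\lambda L^2(w^2-1)}\le1.64\sqrt L\,e^{-0.53L}<1.\tag{8}$$
If $\lambda L^2<k<2\lambda L^2$, then $\mu_k>L/\sqrt2$. Now (5) and (7) bound the same ratio by $3.4L^{3/4}e^{-0.82L}<1$. This proves part 1.

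For part 2, $k=O(Q)$, so (a) follows from (5) and (7) when $Q$ is large. Also $w\to2\pi/\gamma>1$, so (6) applies to all $k<2\lambda L^2$. The middle term in (8) is at most
$$1.01\sqrt{\pi/\lambda}\,e^{-\lambda L^2(w^2-1-2\log w)},$$
which tends to $0$. This gives (b).

**Step 4: sharpness.** In the field $2\lambda t$, one spin has partition function $e^{\lambda t^2}\Theta(t)$, where $\Theta(t)=\sum_{x\in\mathcal X}e^{-\lambda(x-t)^2}$. Let $\lambda=\gamma/Q$ and $t\in[0,1]$. Extending the sum to the whole lattice changes $\Theta$ and its first three derivatives by $e^{-\gamma Q/4+O(\log Q)}$. For $\gamma>2\pi$ this is negligible against $e^{-\pi^2/\lambda}$. Poisson summation then gives
$$(\log\Theta)'''(t)=\pm2(2\pi)^3e^{-\pi^2/\lambda}\big(\sin2\pi t+o(1)\big),$$
which is positive at $t=1/4$ or at $t=3/4$. ∎

### 4.3 The onset of herding

*Proof of Theorem 3.* **Part 1.** Let $\tau(h)=\tanh(\operatorname{artanh}p_X'(h)-h)$. This is the limit of $\langle s_0\rangle$ in the $X$-layer when the field $h$ acts on every $s_j$ except $s_0$. It is odd, analytic and increasing, with $\tau'(0)=\chi_X$. By Theorem 2 it is concave for $h\ge0$.

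For the Ising ring, $\operatorname{artanh}p_S'(h)=\operatorname{arsinh}(A\sinh h)$. Define the odd function $G$ by $G(\tanh h)=\operatorname{arsinh}(A\sinh h)-h$. Then
$$G'(t)=\frac{A^2-1}{R(A+R)},\qquad R=\sqrt{1+(A^2-1)t^2}.$$
So $G$ is increasing and strictly concave on $[0,1)$, and
$$G(t)=\chi_St-\tfrac16\chi_S^2(A+2)t^3+O(t^5).$$

By (1), a stationary point $m>0$ of $\Phi$ gives a positive solution $h=h_X(m)$ of
$$h=G(\tau(h)).\tag{9}$$
The right side is strictly concave and has slope $\Delta$ at $0$. If $\Delta\le1$, there is no positive solution, so $0$ is the only maximizer. If $\Delta>1$, then $\Phi''(0)>0$ and (9) has at most one positive solution. The maximizers are then exactly two points $\pm m$.

Near a point with $\Delta=1$, the maximizers tend to $0$ by continuity. Equation (9) becomes $\Delta-1=\Gamma h^2+O(h^4)$, and concavity of $\tau$ gives
$$\Gamma\ge\tfrac16\chi_S^2(A+2)\chi_X^3>0 .$$
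Since $m\sim(1+\chi_X)h$, part 1 follows from Lemma 1.

**Part 2.** At $T_0$, the analytic function $\Phi'$ is not identically zero, so it vanishes at $0$ to a finite order $k$. Near $0$, changing the temperature changes $\Phi'$ by $O(|T-T_0|)$. Hence $\Phi'(m)=0$ forces $|m|^k=O(|T-T_0|)$.

**Part 3.** Let $\Lambda_0=e^{p_X(0)}$. Let $\Lambda_+$ be the largest eigenvalue of the $X$-layer transfer matrix with all $s_i=1$. Then
$$\Phi(1)-\Phi(0)=\log\frac{2\Lambda_+}{(1+A^{-1})\Lambda_0}.\tag{10}$$
Take $b=\frac12$ and $c=1$, and let $a\to\infty$. The zero-field transfer matrix becomes diagonal, with entries $2e^{-(1+x^2)/2}\cosh x$. These have a unique maximum at $x=0$.

Thus $\Lambda_0\to2e^{-1/2}$ and $\Lambda_+\to1$. The spectral gap stays open and the stationary law concentrates at $x=0$, where the conditional mean of $s$ vanishes. Hence $\chi_X\to0$.

Fix a large $a$. Then $\Delta<1$ for all $A\in[1,e]$, so $\Phi$ has no nonzero stationary point in a fixed neighborhood of $0$. At $A=1$ the only maximizer is $0$, because $\Phi=\sigma_X$. At $A=e$, the quantity (10) is close to $\frac12-\log(1+e^{-1})>0$. The maximizer must therefore jump. ∎

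### 4.4 Monotonicity in temperature

From now on we use the reference parameters, so $a=b=\lambda/3$ and $\kappa=5\lambda/3$. We adapt the duplicated variables of Ginibre [16], which also underlie Wells' comparison of single-site measures [17].

**Lemma 2.** *For $T\ge9/5$, $\chi_X$ is nondecreasing in $\beta$.*

*Proof.* Here $\lambda\le5/9$. Let $g_k(t)=t^ke^{-\lambda t^2/2}$ and $\varepsilon=\kappa\tanh(8\kappa)/16$. We first show that, for odd $k$ and integers $0\le R\le8$,
$$\sum_{|t|\le R,\ t\equiv R\ (2)}\big[g_k'(t)+\varepsilon\,t\,g_k(t)\big]\ge0.\tag{11}$$

The summand is $t^{k-1}e^{-\lambda t^2/2}[k-(\lambda-\varepsilon)t^2]$. If $k\ge64\lambda$, every term is nonnegative, so assume $k\le35$. The summand changes sign once as $|t|$ grows, from positive to negative. It therefore suffices to treat the full sum over $t\in R+2\mathbb Z$.

By Poisson summation, (2) and the first bound in (3), the full sum is at least a positive multiple of
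$$\varepsilon\Big(\frac{k!!}{\sqrt{k!}}-2\delta\sqrt{k+1}\Big)-2\pi\sqrt\lambda\,\delta,\qquad \delta=\sum_{j\ge1}je^{-\pi^2j^2/4\lambda}\le0.01179 .$$
The ratio $k!!/\sqrt{k!}$ equals $1$ for $k=1$ and exceeds $1.22$ for $k\ge3$. So the bracket is at least $0.966$.

At $\lambda=5/9$ we have $0.966\,\varepsilon>0.0558$ and $2\pi\sqrt\lambda\,\delta<0.0553$. As $\lambda$ decreases, $\varepsilon/\lambda^2$ increases and $\lambda^{-3/2}\delta$ decreases. This proves (11).

Now take two copies of the $X$-layer. Each has weight
$$W=\exp\Big(-\lambda\sum x_i^2+2a\sum x_ix_{i+1}+\kappa\sum x_is_i\Big),$$
whose exponent is proportional to $\beta$. Put $u=x+x'$, $v=x-x'$, $U=(s+s')/2$ and $V=(s-s')/2$. At each site, $u$ and $v$ are integers with $u+v$ odd and $|u|+|v|\le9$, and $(U,V)$ is $(\pm1,0)$ or $(0,\pm1)$. Then
$$WW'=\exp\sum_i\Big[-\tfrac\lambda2(u_i^2+v_i^2)+a(u_iu_{i+1}+v_iv_{i+1})+\kappa(u_iU_i+v_iV_i)\Big].$$
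Let $\mathcal D_i=v_i\partial_{u_i}+u_i\partial_{v_i}+\kappa(v_iU_i+u_iV_i)$. Direct differentiation gives
$$\sum_i\mathcal D_i(WW')=2(\log W-\log W')\,WW'.$$
Hence $\partial_\beta\langle s_0s_j\rangle$ is a positive multiple of the sum, over $i$ and all configurations, of
$$\mathcal D_i\big[(U_0V_j+V_0U_j)WW'\big].$$

Expand the factor containing $a$ in a power series. Each term factorizes over the sites. A site other than $i$ contributes a nonnegative factor, because its domain is invariant under each of the four sign changes.

At site $i$, consider the sector $V=0$; the sector $U=0$ is symmetric. Summing over $U=\pm1$ leaves a nonnegative multiple of
$$\sum_{u,v}\Big\{(v\partial_u+u\partial_v)\big[\phi(u)g_0(u)g_n(v)\big]+\kappa\,\phi^*(u)g_0(u)\,v\,g_n(v)\Big\}.$$
Here $(\phi,\phi^*)$ is $(u^p\cosh\kappa u,\ u^p\sinh\kappa u)$ or the reversed pair. The sum vanishes unless $n$ is odd and $\phi$ is an odd function.

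In that case, concavity of $\tanh$ gives $\kappa\phi^*(u)\ge2\varepsilon\,u\,\phi(u)$ for $|u|\le8$. This covers all terms with $v\neq0$. Moreover, $\phi$ is a nonnegative combination of odd powers $u^k$. So the sum is at least a nonnegative combination of expressions
$$\sum_vv\,g_n(v)\sum_u\big[g_k'(u)+\varepsilon ug_k(u)\big]+\sum_uu\,g_k(u)\sum_v\big[g_n'(v)+\varepsilon vg_n(v)\big].$$
These are nonnegative by (11). Every $\langle s_0s_j\rangle$ is thus nondecreasing in $\beta$, and so is $\chi_X$. ∎

### 4.5 Low temperatures

**Lemma 3.** *For $T\le9/5$, $\Phi(1)>\Phi(0)$.*

*Proof.* Here $a\ge5/27$ and $A=e^{4a}$. By (10), we must show that $\frac12(1+e^{-4a})\Lambda_0<\Lambda_+$.

Let $K_s(x,y)=e^{-a(x-y)^2-a(y-cs)^2}$. Then $\Lambda_0$ and $\Lambda_+$ are the largest eigenvalues of $K_++K_-$ and $K_+$. Put $\rho=(3-\sqrt5)/2$, $\omega=a/\rho$ and $\varphi_t(x)=e^{-(1-\rho)a(x-t)^2}$. Completing the square gives
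$$(K_s\varphi_t)(x)=e^{-\rho a(t-cs)^2}\varphi_{t'}(x)\sum_{y\in\mathcal X}e^{-\omega(y-y_*)^2},\tag{12}$$
where $t'=\rho t+(1-\rho)cs$ and $y_*=\rho x+(1-\rho)t'$.

By Poisson summation, the last sum is at most $\vartheta=\sum_{n\in\mathbb Z}e^{-\omega n^2}$. Iterating (12) yields
$$\Lambda_0\le\vartheta B,\qquad B=\sup_t\big[e^{-\rho a(t-c)^2}+e^{-\rho a(t+c)^2}\big].$$
Both $\vartheta$ and $B$ decrease with $a$.

*Case $a\ge1/2$.* We have $\Lambda_+\ge K_+(c,c)=1$ and $\vartheta\le1.56$. Treating $|t|\le c/2$ and $|t|\ge c/2$ separately gives $B\le1.07$. So $\frac12(1+e^{-4a})\Lambda_0<0.95$.

*Case $5/27\le a\le1/2$.* At $a=5/27$ we have $2\rho ac^2<1$, so $\cosh z\le e^{z^2/2}$ shows that the supremum defining $B$ is at $t=0$. Hence $\frac12(1+e^{-4a})B<0.95$ throughout this range. Poisson summation places every full lattice sum $\sum_n e^{-\omega(n-y)^2}$ within a factor $1\pm0.0011$ of $\sqrt{\pi/\omega}$. Therefore
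$$\tfrac12(1+e^{-4a})\Lambda_0<0.952\sqrt{\pi/\omega}.$$

Next apply (12) with $s=1$ and $t=t'=c$. It shows that $\Lambda_+$ is at least the minimum over $x$ of the last sum in (12). Here $-0.18\le y_*\le3.27$, so the lattice points outside $\mathcal X$ contribute at most
$$\sum_{n\ge0}\big(e^{-\omega(2.23+n)^2}+e^{-\omega(5.3+n)^2}\big)\le0.038\sqrt{\pi/\omega}.$$
It is enough to check this at $a=5/27$, since the ratio of the two sides decreases with $\omega$. Thus $\Lambda_+\ge0.96\sqrt{\pi/\omega}$. ∎

### 4.6 The critical temperature

Put $q=e^{-a}$, so that $\chi_S=q^{-4}-1$. Index the positive states by $x=i-\frac12$, $1\le i\le5$. On even and odd functions, the kernel $e^{-a(x-y)^2}$ acts through the matrices
$$E_{ij}=q^{(i-j)^2}+q^{(i+j-1)^2},\qquad O_{ij}=q^{(i-j)^2}-q^{(i+j-1)^2}.$$
Let $D=\operatorname{diag}(E_{i3})$ and $d=\operatorname{diag}(O_{i3})$. These are the site weights summed over $s$, without and with a factor $s$. If $\psi_*$ is the Perron vector of $ED$, summing the two-point function gives
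$$\chi_X=\frac{2\,\langle d\psi_*,\,(\Lambda_0-OD)^{-1}Od\psi_*\rangle}{\langle\psi_*,D\psi_*\rangle}.\tag{13}$$
The inverse has nonnegative entries because $0<O<E$ entrywise.

We bound (13) with two test vectors $\psi$ and $z$. The table requires only multiplying them by the explicit matrices above. Computed entries are rounded to four decimals.

| | $q=0.887$ | $q=0.888$ |
|---|---|---|
| $\psi$ | (1, .9255, .7851, .6008, .4071) | (1, .9253, .7848, .6009, .4078) |
| $ED\psi$ | (4.3538, 4.0294, 3.4184, 2.6159, 1.7723) | (4.3861, 4.0586, 3.4428, 2.6359, 1.7885) |
| $(ED\psi)_i/\psi_i$ | in $[4.353,4.355]$ | in $[4.385,4.388]$ |
| $z$ | (.326, .877, 1.167, 1.153, .917) | (.324, .870, 1.159, 1.148, .916) |
| $O(d\psi+Dz)$ | (1.4250, 3.8259, 5.0876, 5.0287, 3.9984) | (1.4185, 3.8105, 5.0726, 5.0231, 4.0049) |
| comparison with $z$ | $\ge4.359\,z$ | $\le4.381\,z$ |
| $\langle d\psi,z\rangle$ | 2.3975 | 2.3818 |
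| $\langle\psi,D\psi\rangle$ | 2.9196 | 2.9305 |
| $2\chi_S\langle d\psi,z\rangle/\langle\psi,D\psi\rangle$ | $>1.010$ | $<0.989$ |

The third row encloses $\Lambda_0$. The comparison row then shows that $(\Lambda_0-OD)^{-1}Od\psi$ is at least $z$ in the first column and at most $z$ in the second.

It remains to replace $\psi$ by $\psi_*$. All entries of $E$ lie in $[0.19,1.9]$, so its cross-ratios are at most $100$. By Birkhoff's theorem [18], $ED$ contracts Hilbert's projective metric by a factor at most $9/11$. The distance from $\psi$ to $\psi_*$ is therefore at most
$$\tfrac{11}2\log\frac{4.388}{4.385}<0.0038 .$$
The replacement changes (13) by a factor between $1/1.008$ and $1.008$. Hence
$$\Delta>1\ \text{ at }q=0.887\ \ (T=2.7798\ldots),\qquad\Delta<1\ \text{ at }q=0.888\ \ (T=2.8062\ldots).\tag{14}$$

*Proof of Theorem 1.* We have $\partial_\beta\chi_S>0$ and $\chi_X>0$. By Lemma 2, $\partial_\beta\Delta>0$ for $T\ge9/5$. Together with (14), this gives a unique root $T_c$ in the stated interval, and the root is simple.

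For $T\ge5/2$ we have $\lambda\le2/5$, so Theorem 3(1) applies. It gives part 1 and, because the root is simple, part 3.

For $9/5\le T<T_c$, (1) gives $\Phi''(0)>0$. For $T\le9/5$, Lemma 3 gives $\Phi(1)>\Phi(0)$. In both cases $0$ is not a maximizer, and Lemma 1 gives part 2. ∎

## 5 Conclusions and Outlook

The two layers of [1] order together at the temperature where $\chi_S\chi_X=1$, with the mean-field exponent $1/2$. Giving the layers different variables does not produce a logarithmic singularity. It can, for other parameters, change the order of the transition.

Our results concern equilibrium and symmetric targets $C(\pm1)$. We have not classified the transitions for all parameters beyond the range of Theorem 2. In particular, Theorem 3 shows that both continuous and discontinuous transitions occur for odd $Q$, but it does not locate the boundary between them. Since Theorem 2 holds on every graph, it is also available for saving layers with higher-dimensional or scale-free topologies.
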